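\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{con}[lem]{Conjecture}
\newtheorem{exa}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ev}{\mathrm{ev}}

\title[Schur Polynomials at Roots of Unity and Reciprocal Pairs]{On the Vanishing of Schur Polynomials\\ at Roots of Unity and Reciprocal Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{05E05, 05A17, 20G05}
\keywords{Schur polynomials, roots of unity, reciprocal variables, abacus}

\begin{abstract}
Specialize a Schur polynomial $s_\lambda$ in $t+2r$ variables to the $t$-th roots of unity and $r$ free pairs $z_i,z_i^{-1}$. Mar\'in showed that the result is zero if the $t$-abacus of $\lambda$ has an empty runner or a certain reflection symmetry. He conjectured the converse, and proved it for $r=1$, for $t=2$ and for odd $t$. In this paper we first give a vanishing criterion in which the roots of unity are replaced by an arbitrary finite set of nonzero numbers. When this set consists of the $t$-th roots of any $u\neq0$, we turn the criterion into an explicit condition on the abacus, for all $t$ and $r$. The case $u=1$ proves Mar\'in's conjecture.
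\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries and background}
Fix integers $t\ge2$ and $r\ge1$, and let $N=t+2r$. Let $\lambda=(\lambda_1,\dots,\lambda_N)$ be a partition with at most $N$ parts, padded with zeros. Its \emph{beta-set} is $B(\lambda):=\{\lambda_j+N-j:1\le j\le N\}$, and its \emph{Schur polynomial} \cite[I.3]{Mac} is
\begin{equation}\label{eqn:bialternant}
s_\lambda(x_1,\dots,x_N)=\frac{\det\big[x_i^{\lambda_j+N-j}\big]_{i,j=1}^N}{\det\big[x_i^{N-j}\big]_{i,j=1}^N}.
\end{equation}
We display a finite set $B\subset\ZZ$ on an \emph{abacus} \cite[Section~2.7]{JK}. The \emph{runners} are the residue classes modulo $t$, and the \emph{beads} are the elements of $B$. Two beads on a runner are \emph{consecutive} if no bead of that runner lies between them. For a set $A=\{a_1,\dots,a_t\}$ of distinct nonzero complex numbers, put
\[
\Phi_\lambda(A):=s_\lambda(a_1,\dots,a_t,z_1,z_1^{-1},\dots,z_r,z_r^{-1})\in\CC[z_1^{\pm1},\dots,z_r^{\pm1}].
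\]
This is an irreducible character of $GL_N(\CC)$ restricted to a coset of an $r$-dimensional torus. For $u\neq0$ let $A_t(u):=\{a\in\CC:a^t=u\}$.

With no reciprocal pairs, the value of $s_\lambda$ at $A_t(1)$ was found by Littlewood--Richardson \cite{LR}. It is $0$ if a runner is empty, and $\pm1$ otherwise. Their factorization theorem for unions of free orbits of the roots of unity was rediscovered by Prasad \cite{Prasad}; see Ayyer--Kumari \cite{AK} for the other classical groups. For alphabets of reciprocal pairs, factorizations of $s_\lambda$ for special shapes were given by Ciucu--Krattenthaler \cite{CK} and Ayyer--Behrend \cite{AB}.

Mar\'in \cite{Marin1} recently combined the two kinds of alphabets and asked when $\Phi_\lambda(A_t(1))$ is zero. We state his results in the language of the abacus. The \emph{excess part} $S(\lambda)$ is the set of beads of $B(\lambda)$ that share their runner with another bead. It is nonempty since $N>t$. Let $C(\lambda):=\min S(\lambda)+\max S(\lambda)$. We call $\lambda$ \emph{balanced} if no runner is empty and the following conditions hold.
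\begin{enumerate}
\item[(B1)] The reflection $x\mapsto C(\lambda)-x$ maps $S(\lambda)$ onto itself.
\item[(B2)] Some runner carries two consecutive beads whose sum is $C(\lambda)$.
\end{enumerate}

\begin{thm}[Mar\'in \cite{Marin1}]\label{thm:Marin}
If $B(\lambda)$ has an empty runner or $\lambda$ is balanced, then $\Phi_\lambda(A_t(1))=0$. The converse holds if $r=1$, if $t=2$, or if $t$ is odd.
\end{thm}

The case $r=1$ comes from a product formula. The other two cases come from an analysis of the terms of extreme degree, which for $t=2$ is combined with a rigidity theorem for products of Schur polynomials. The remaining cases were left as a conjecture, and they stay open in the sequel \cite{Marin2}, which studies the problem through branching rules.

\begin{con}[Mar\'in \cite{Marin1}]\label{con:Marin}
Let $t\ge4$ be even and $r\ge2$. If $\Phi_\lambda(A_t(1))=0$, then $B(\lambda)$ has an empty runner or $\lambda$ is balanced.
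\end{con}

\subsection{Main results}
We begin by reducing the problem, for any $A$, to one about polynomials in a single variable. For $f\in\CC(z)$ write $\bar f(z):=f(1/z)$, and let $K$ be the field $\{f\in\CC(z):\bar f=f\}$. A \emph{$K$-line} is a set $gK$ with $0\ne g\in\CC(z)$. Thus $f\in gK$ if and only if $f\bar g=\bar fg$, and distinct $K$-lines meet only in $0$. All dimensions below are over $\CC$.

\begin{thm}\label{thm:main-1}
Let $A$ be a set of $t$ nonzero complex numbers, and let $W$ be the space of linear combinations of the monomials $z^x$, $x\in B(\lambda)$, that vanish on $A$. Then $\Phi_\lambda(A)=0$ if and only if $\dim W>2r$ or there is a $K$-line $E$ with $\dim(W\cap E)>r$.
\end{thm}

For $A=A_t(u)$ the space $W$ splits along the runners, and this lets us determine the $K$-lines that can occur. Let $g_t(\lambda)$ be the greatest common divisor of the numbers $(x-y)/t$, taken over all pairs of beads $x,y\in B(\lambda)$ on a common runner.

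\begin{thm}\label{thm:main-2}
For all $t\ge2$, $r\ge1$ and $u\neq0$, we have $\Phi_\lambda(A_t(u))=0$ if and only if one of the following holds.
\begin{enumerate}
\item The abacus of $B(\lambda)$ has an empty runner.
\item The partition $\lambda$ is balanced and $u^{g_t(\lambda)}=1$.
\end{enumerate}
In particular, Conjecture \ref{con:Marin} is true.
\end{thm}

The proof does not use Theorem \ref{thm:Marin}.

\begin{exa}\label{exa:main}{\rm
(i) Let $t=4$, $r=2$ and $\lambda=(5,4,3)$; see the left of Figure \ref{fig:abacus}. Here $S(\lambda)=\{0,2,4,8,10,12\}$ and $C(\lambda)=12=4+8$, so $\lambda$ is balanced and $\Phi_\lambda(A_4(1))=0$. The three elements $z^{12}-1$, $z^{10}-z^2$ and $z^8-z^4$ of $W$ lie on one $K$-line.

(ii) Let $t=4$, $r=2$ and $\lambda=(4,4,2,2,2)$; see the right of Figure \ref{fig:abacus}. The set $S(\lambda)=\{1,2,5,6,7,10,11\}$ satisfies (B1), but the sums of consecutive beads are $6,8,16,18$, so (B2) fails. Indeed $\Phi_\lambda(A_4(1))$ equals $50$ at $z_1=z_2=1$.

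(iii) Let $t=2$, $r=1$ and $\lambda=(9,7,2)$, so that $B(\lambda)=\{0,3,9,12\}$. Then $\lambda$ is balanced and $g_2(\lambda)=3$. Hence $s_\lambda(a,-a,z,z^{-1})$, with $a\ne0$, is zero exactly when $a^6=1$.
}\end{exa}

\begin{figure}[ht]
\begin{center}
\begin{tabular}{cccc}
0&1&2&3\\ \hline
$\circ$&$\circ$&$\circ$&$\circ$\\
$\circ$&$\cdot$&$\cdot$&$\cdot$\\
$\circ$&$\cdot$&$\circ$&$\cdot$\\
$\circ$&$\cdot$&$\cdot$&$\cdot$
\end{tabular}
\hspace{1in}
\begin{tabular}{cccc}
0&1&2&3\\ \hline
$\circ$&$\circ$&$\circ$&$\cdot$\\
$\cdot$&$\circ$&$\circ$&$\circ$\\
$\cdot$&$\cdot$&$\circ$&$\circ$\\
$\cdot$&$\cdot$&$\cdot$&$\cdot$
\end{tabular}
\end{center}
\caption{\small The beta-sets of $(5,4,3)$ and $(4,4,2,2,2)$ for $t=4$ and $N=8$.}
\label{fig:abacus}
\end{figure}

\section{Proof of Theorem \ref{thm:main-1}}

This section treats the vanishing of $\Phi_\lambda(A)$ as the failure of an interpolation problem. The main step is the following lemma. Its proof adapts the double circuit argument that Lov\'asz \cite{Lovasz} used for linear matroid parity.

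\begin{lem}\label{lem:line}
Let $W\subset\CC[z^{\pm1}]$ be a subspace of dimension $2r$. Suppose that for all nonzero $w_1,\dots,w_r\in\CC$ some nonzero $f\in W$ vanishes at $w_1^{\pm1},\dots,w_r^{\pm1}$. Then $\dim(W\cap E)>r$ for some $K$-line $E$.
\end{lem}

\begin{proof}
Choose an infinite set $Z\subset\CC$ that is algebraically independent over the field generated by the coefficients of a basis of $W$. Let $\ev_w\in W^*$ denote evaluation at $w$. For a $k$-element subset $T\subset Z$, the span of $\{\ev_w,\ev_{1/w}:w\in T\}$ has a dimension $h(k)$ that depends only on $k$, by algebraic independence. Since $Z$ is infinite, the functionals $\ev_w$, $w\in Z$, span $W^*$. Hence
\begin{equation}\label{eqn:growth}
h(k+1)>h(k)\qquad\mbox{whenever } h(k)<2r.
\end{equation}
Let $s\in\{0,\dots,r\}$ be maximal with $h(s)=2s$. By hypothesis $s<r$. Then (\ref{eqn:growth}) gives $h(s+1)=2s+1$. As $2s+1<2r$, it also gives $h(s+2)\ge2s+2$.

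Let $R_T$ be the space of linear relations
\[
\sum_{w\in T}(\alpha_w\ev_w+\beta_w\ev_{1/w})=0.
\]
Its dimension $2|T|-h(|T|)$ is $0$ if $|T|=s$, is $1$ if $|T|=s+1$, and is at most $2$ if $|T|=s+2$. So when $|T|=s+1$, a nonzero relation has $(\alpha_w,\beta_w)\neq(0,0)$ for every $w\in T$.

We claim that, up to a scalar, this vector $(\alpha_w,\beta_w)$ depends only on $w$ and not on $T$. For $s=0$ there is nothing to prove. Otherwise it suffices to compare two sets $T,T'$ of size $s+1$ that contain $w$ and whose union $U$ has size $s+2$. The map $R_U\to\CC^2$ that sends a relation to $(\alpha_w,\beta_w)$ has the one-dimensional kernel $R_{U\setminus\{w\}}$. Its image therefore has dimension at most $1$. Since $R_T$ and $R_{T'}$ lie in $R_U$, the claim follows.

Fix such a vector for each $w\in Z$, and put $v_w=\alpha_w\ev_w+\beta_w\ev_{1/w}$. By the claim, any $s+1$ of the $v_w$ are linearly dependent, so they span a space of dimension at most $s$. Their common kernel $V\subset W$ has dimension at least $2r-s>r$. Let $f,g\in V$ with $g\ne0$. For each $w\in Z$, the vectors $(f(w),f(1/w))$ and $(g(w),g(1/w))$ satisfy the same nontrivial linear equation. Thus $f\bar g-\bar fg$ vanishes on $Z$, and so it is zero. This shows that $V\subset gK$.
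\end{proof}

\medskip
\noindent
\emph{Proof of Theorem \ref{thm:main-1}.}
The denominator of (\ref{eqn:bialternant}) specializes to a nonzero Laurent polynomial. Hence $\Phi_\lambda(A)=0$ if and only if the matrix in the numerator is singular for all nonzero values $z_i=w_i$. A linear relation among its columns is an element of $W$ that vanishes at $w_1^{\pm1},\dots,w_r^{\pm1}$.

We have $\dim W\ge N-t=2r$. If $\dim W>2r$, a nonzero relation always exists. If $\dim W=2r$ and $\Phi_\lambda(A)=0$, then Lemma \ref{lem:line} supplies the required $K$-line.

Finally, suppose that $\dim(W\cap E)>r$. Take a nonzero $g\in W\cap E$, and any nonzero $w_1,\dots,w_r$ that are not roots of $g$. Some nonzero $f\in W\cap E$ vanishes at $w_1,\dots,w_r$. Since $f\bar g=\bar fg$, it vanishes at their inverses too. The numerator is thus zero on a dense set, and $\Phi_\lambda(A)=0$.
\qed

\section{Proof of Theorem \ref{thm:main-2}}

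In this section we use the abacus to show that a $K$-line as in Theorem \ref{thm:main-1} must come from a reflection of the beads. We then deduce Theorem \ref{thm:main-2}.

\smallskip
Fix $u\neq0$. For a finite set $B\subset\ZZ$, let $W(B)$ be the space of Laurent polynomials with exponents in $B$ that are divisible by $z^t-u$. For $B=B(\lambda)$ this is the space $W$ attached to $A_t(u)$. The \emph{component} $f_c$ of a Laurent polynomial $f$ on the runner $c$ is the sum of its terms with exponents congruent to $c$ modulo $t$. Note that $z^t-u$ divides $f$ if and only if it divides every $f_c$. It follows that $W(B)$ is spanned by the binomials
\begin{equation}\label{eqn:binomials}
z^x-u^{(x-y)/t}z^y\qquad(x,y\in B,\ x\equiv y \bmod t),
\end{equation}
and that
\begin{equation}\label{eqn:dimension}
\dim W(B)=|B|-\#\{\mbox{nonempty runners}\}.
\end{equation}
We shall also use the following observation.
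\begin{equation}\label{eqn:bar}
\mbox{If $b=z^{y+kt}-u^kz^y$, then $z^t-u$ divides $\bar b$ if and only if $u^{2k}=1$.}
\end{equation}

For a $K$-line $E$, define
\[
\delta(B,E):=2\dim(W(B)\cap E)-\dim W(B).
\]
Suppose that $V:=W(B)\cap E$ is nonzero. The ratio $\rho=f/\bar f$ is the same for all nonzero $f\in E$, and $E=\{f:f=\rho\bar f\}$. If $f\in V$ has highest term $\alpha z^x$ and lowest term $\beta z^y$, then $\rho$ is asymptotic to $(\alpha/\beta)z^{x+y}$ as $z\to\infty$. So there are $C\in\ZZ$ and $\kappa\neq0$, depending only on $E$, such that every nonzero element of $V$ is a scalar multiple of one of the form
\begin{equation}\label{eqn:ends}
f=z^x+\cdots-\kappa z^{C-x},\qquad x>C-x.
\end{equation}
Here the omitted exponents lie strictly between $C-x$ and $x$. Let $D$ be the set of highest exponents $x$ that occur, so that $|D|=\dim V$.

Call a runner $c$ \emph{fixed} if $2c\equiv C\pmod t$. There are at most two fixed runners, and there are two only if $t$ and $C$ are even. We say that $x\in D$ \emph{opens} its runner if this runner is fixed and has no bead strictly between $C-x$ and $x$. Each runner is opened by at most one element of $D$. If $x$ opens its runner, then the component of (\ref{eqn:ends}) on that runner is $z^x-\kappa z^{C-x}$, and therefore
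\begin{equation}\label{eqn:kappa}
\kappa=u^{(2x-C)/t}.
\end{equation}

\begin{lem}\label{lem:count}
Suppose that $V\ne0$. Let $d=\min D$, and let $k$ be the number of elements of $D$ that open their runners. Then
\[
\delta(B,E)\le k-\dim W\big(B\cap(C-d,d)\big).
\]
\end{lem}

\begin{proof}
Let $x\in D$, and take $f$ as in (\ref{eqn:ends}). Both $x$ and $C-x$ are beads. We use (\ref{eqn:dimension}) to find how much the dimension grows from $W(B\cap(C-x,x))$ to $W(B\cap[C-x,x])$.

Suppose that $x$ and $C-x$ lie on different runners. No nonzero component of $f$ is a monomial, so each of these runners has a bead strictly between $C-x$ and $x$. The dimension grows by $2$. If they lie on the same runner, the dimension grows by $1$ when $x$ opens it, and by $2$ otherwise. These intervals are nested as $x$ runs through $D$. Hence
\[
\dim W(B)\ge\dim W\big(B\cap(C-d,d)\big)+2|D|-k. \qedhere
\]
\end{proof}

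The count above controls only the extreme terms of the elements of $V$. To determine $\rho$ we shall compare two elements with four terms each. A \emph{binomial} is a Laurent polynomial with exactly two terms. We write $p\sim q$ if $p/q$ is a monomial with a nonzero coefficient.

\begin{lem}\label{lem:four-terms}
Let $t=2m$ with $m$ odd. Let $c$ be even and $e$ odd, with neither divisible by $m$. Let $p,q$ be binomials supported on the runner $c$, and let $g,h$ be binomials supported on the runner $e$. If $p-\bar q$ and $g-\bar h$ lie on the same $K$-line, then $p\sim q$ or $p\bar p=q\bar q$.
\end{lem}

\begin{proof}
We first note that a product of two binomials determines its two factors up to order and $\sim$. Indeed, consider $(z^i-\alpha)(z^j-\beta)$ with $i\ge j\ge1$ and $\alpha\beta\ne0$. If $i>j$ it has four terms, from which both factors can be read off. If $i=j$ it has at most three terms and is a quadratic in $z^i$.

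Put
\[
X=hp-gq\qquad\mbox{and}\qquad Y=g\bar p-h\bar q.
\]
The hypothesis $(g-\bar h)(\bar p-q)=(\bar g-h)(p-\bar q)$ says that $(X-\bar X)+(Y-\bar Y)=0$. Now $X$ is supported on the runner $e+c$, and $Y$ on the runner $e-c$. Since $t$ divides neither $2c$ nor $2e$, the runners $\pm(e+c)$ differ from the runners $\pm(e-c)$. Hence $X=\bar X$ and $Y=\bar Y$.

If $X\neq0$, this forces $m\mid e+c$. If $Y\ne0$, it forces $m\mid e-c$. Both cannot happen, because $m$ is odd and does not divide $c$. So $X=0$ or $Y=0$. Assume that $p\not\sim q$.

Case 1. If $X=0$, then $hp=gq$. By the first paragraph, $g=\mu p$ and $h=\mu q$ for a monomial $\mu$. Thus $Y=\mu(p\bar p-q\bar q)$.

Case 2. If $Y=0$, then $g\bar p=h\bar q$. In the same way, $g=\mu\bar q$ and $h=\mu\bar p$ for a monomial $\mu$. Thus $X=\mu(p\bar p-q\bar q)$.

In both cases $(\mu-\bar\mu)(p\bar p-q\bar q)=0$. The exponent of $\mu$ is odd, so $\mu\ne\bar\mu$. Therefore $p\bar p=q\bar q$.
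\end{proof}

\begin{pro}\label{pro:rigid}
If $\delta(B,E)\ge2$, then $t$ and $C$ are even, $u$ is a root of unity of odd order, and $\rho=-z^C$.
\end{pro}

\begin{proof}
By Lemma \ref{lem:count} there are two fixed runners, and both are opened. So $t=2m$ and $C$ is even. Replacing $B$ by $B-C/2$ and $E$ by $z^{-C/2}E$, we may assume that $C=0$. The fixed runners are then $0$ and $m$. Let $x_0$ and $x_1$ be the elements that open them, respectively. By (\ref{eqn:kappa}),
\[
\kappa=u^{x_0/m}=u^{x_1/m}.
\]
As $x_0/m$ is even and $x_1/m$ is odd, both $u$ and $\kappa$ are roots of unity of odd order. For $i=0,1$, choose $F_i\in V$ of the form (\ref{eqn:ends}) with $x=x_i$. Its component on the runner of $x_i$ is
\[
b_i=z^{x_i}-\kappa z^{-x_i}.
\]
It remains to prove that $\rho=-1$. We argue by induction on the power of $2$ in $t$.

\smallskip
(i) \emph{Splitting by parity.} The substitution $\sigma:z\mapsto-z$ preserves $W(B)$ and $K$. So $\sigma E$ is a $K$-line and $\sigma V\subset W(B)$. The spaces $V$ and $\sigma V$ have more than half the dimension of $W(B)$, so they have a nonzero element in common. Hence $\sigma E=E$, and $V$ is the direct sum of its even and odd parts. Writing $B_0$ and $B_1$ for the sets of even and odd beads, we obtain
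\begin{equation}\label{eqn:split}
\delta(B_0,E)+\delta(B_1,E)=\delta(B,E)\ge2.
\end{equation}

Suppose that $m$ is even. Then no odd bead lies on a fixed runner, so $\delta(B_1,E)\le0$ by Lemma \ref{lem:count}, and $\delta(B_0,E)\ge2$. Let $E'=\{f:f(z^2)\in E\}$. This set is nonzero, and it is a $K$-line because $f(z^2)\in K$ if and only if $f\in K$. The map $f(z)\mapsto f(z^2)$ identifies the space $W(\frac12B_0)$ for the polynomial $z^m-u$ with the space $W(B_0)$ for $z^t-u$. By induction, the ratio belonging to $E'$ is $-z^{C'}$ for some $C'$. Then $\rho=-z^{2C'}$, and $C=0$ gives $\rho=-1$.

From now on $m$ is odd. Then $B_0$ and $B_1$ meet one fixed runner each. By Lemma \ref{lem:count} and (\ref{eqn:split}), we have $\delta(B_0,E)=\delta(B_1,E)=1$.

\smallskip
(ii) \emph{It suffices to show that $\rho\in\CC(z^t)$.} Suppose that this holds. Compare components in $F_i=\rho\bar F_i$ with respect to the decomposition $\CC(z)=\bigoplus_{c=0}^{t-1}z^c\CC(z^t)$. On the fixed runner of $x_i$ we get $b_i=\rho\bar b_i$. Therefore
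\[
0=b_0\bar b_1-\bar b_0b_1=(1-\kappa^2)(z^{x_0-x_1}-z^{x_1-x_0}).
\]
Since $x_0\ne x_1$ and $\kappa$ has odd order, we get $\kappa=1$. Then $\rho=b_0/\bar b_0=-1$.

\smallskip
(iii) \emph{The innermost elements.} For $i=0,1$, take $G_i\in W(B_i)\cap E$ of the form (\ref{eqn:ends}) with the least possible highest exponent $d_i$. Lemma \ref{lem:count} for $B_i$ gives $W(B_i\cap(-d_i,d_i))=0$. So each runner has at most one bead of $B_i$ in the interval $(-d_i,d_i)$. The same lemma shows that the fixed runner met by $B_i$ is opened by an element $x\ge d_i$.

Suppose that $d_i$ lies on this fixed runner, for some $i$. Then $d_i=x$, because the runner has no bead in $(-x,x)$. All other components of $G_i$ vanish, so $G_i=z^{d_i}-\kappa z^{-d_i}$. Hence $\rho=G_i/\bar G_i\in\CC(z^t)$, and we are done by (ii).

Otherwise each $G_i$ has exactly two nonzero components. They lie on the runners $\pm d_i$ and are binomials. Thus
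\[
G_0=p-\bar q\qquad\mbox{and}\qquad G_1=g-\bar h
\]
satisfy the hypotheses of Lemma \ref{lem:four-terms} with $c=d_0$ and $e=d_1$. The highest terms of $p$ and $q$ are $z^{d_0}$ and $\kappa z^{d_0}$. The lemma leaves two cases.

Case 1. If $p\bar p=q\bar q$, then $\bar pG_0=\bar q(q-\bar p)=-\bar q\,\bar G_0$. So $\rho=-\bar q/\bar p\in\CC(z^t)$, and we are done by (ii).

Case 2. If $p\sim q$, then $q=\kappa p$, so $z^t-u$ divides both $p$ and $\bar p$. As $u$ has odd order, (\ref{eqn:bar}) gives $p=z^{d_0}-z^y$ for some even $y$. Put $n=d_0+y$. Then $\bar p=-z^{-n}p$, and
\begin{equation}\label{eqn:rho}
\frac1\rho=\frac{\bar p-\kappa p}{p-\kappa\bar p}=-\frac{1+\kappa z^n}{z^n+\kappa}.
\end{equation}
Let $a\in A_t(u)$. Since $(a^2)^m=u$ with $m$ odd, $a^2$ is a root of unity of odd order. So is $a^n$, because $n$ is even. But $-\kappa$ has even order, so (\ref{eqn:rho}) has no pole at $a$. Consequently $\bar F_0=F_0/\rho$ vanishes on $A_t(u)$, and its component $\bar b_0$ is divisible by $z^t-u$. By (\ref{eqn:bar}), $\kappa^2=1$. Hence $\kappa=1$, and (\ref{eqn:rho}) gives $\rho=-1$.
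\end{proof}

\begin{exa}{\rm
The bound $2$ in Proposition \ref{pro:rigid} cannot be lowered. Let $B=\{0,t\}$, $u\neq\pm1$ and $E=(z^t-u)K$. Then $\delta(B,E)=1$, while $\rho=(z^t-u)/(z^{-t}-u)$ is not a monomial.
}\end{exa}

We can now complete the classification.

\medskip
\noindent
\emph{Proof of Theorem \ref{thm:main-2}.}
Let $B=B(\lambda)$ and $W=W(B)$. If a runner is empty, then $\dim W>2r$ by (\ref{eqn:dimension}), and $\Phi_\lambda(A_t(u))=0$ by Theorem \ref{thm:main-1}. So assume that no runner is empty. Let $n_c$ be the number of beads on the runner $c$, and let $W_c$ be the subspace of $W$ supported on it. Then $\dim W_c=n_c-1$ and $\dim W=2r$. By Theorem \ref{thm:main-1}, we must show that condition (2) holds if and only if $\dim(W\cap E)>r$ for some $K$-line $E$.

Suppose that (2) holds. By (\ref{eqn:binomials}), each $W_c$ consists of all polynomials supported on the beads of its runner whose coefficients sum to $0$. Let $C=C(\lambda)$, and let $E$ be the $K$-line $\{f:f=-z^C\bar f\}$. By (B1), the involution $f\mapsto-z^C\bar f$ maps $W_c$ onto $W_{C-c}$. If the runner $c$ is not fixed, then $E$ meets $W_c\oplus W_{C-c}$ in exactly half its dimension. If it is fixed, then
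\[
\dim(W_c\cap E)=\lfloor n_c/2\rfloor\ge\tfrac12\dim W_c.
\]
The runner in (B2) is fixed, and its beads are symmetric with no bead at $C/2$. So it has $n_c$ even, and the inequality is strict for it. Summing over the runners gives $\dim(W\cap E)>r$.

Conversely, suppose that $\dim(W\cap E)>r$. Then $\delta(B,E)\ge2$, and Proposition \ref{pro:rigid} applies. Condition (2) is unchanged when all beads are translated by the same integer. So we may assume that $C=0$ and $E=\{f:\bar f=-f\}$. Now $\delta(B,E)$ is a sum of contributions from the sets of runners $\{c,-c\}$.
\begin{itemize}
\item If $c$ is not fixed, the contribution is
\[
2\dim(W_c\cap\overline{W_{-c}})-\dim W_c-\dim W_{-c}.
\]
It is at most $0$, with equality only if $\overline{W_c}=W_{-c}$.
\item If $c$ is fixed, the contribution is $2\dim(W_c\cap E)-(n_c-1)$. The elements of $E$ supported on the beads of this runner are spanned by the binomials $z^x-z^{-x}$, where $x>0$ and both $\pm x$ are such beads. So the contribution is at most $1$. Equality requires that all $n_c$ beads come in such pairs, and that all these binomials lie in $W$.
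\end{itemize}
There are two fixed runners and $\delta(B,E)\ge2$, so equality holds everywhere.

If $n_c\ge2$, every bead on the runner $c$ occurs as an exponent in $W_c$. The equality conditions therefore show that the excess part is invariant under $x\mapsto-x$, which is (B1). On a fixed runner, the two beads nearest to $0$ are consecutive and have sum $0$, which is (B2).

Finally, let $x$ and $y$ be beads with $x-y=kt$. If their runner is not fixed, then $u^{2k}=1$ by (\ref{eqn:bar}) and $\overline{W_c}=W_{-c}$. If it is fixed, then $u^{2x/t}=u^{2y/t}=1$, and again $u^{2k}=1$. Since $u$ has odd order, $u^k=1$ in both cases. Hence $u^{g_t(\lambda)}=1$, and (2) holds.
\qed

\section{Concluding remarks}

Proposition \ref{pro:rigid} shows that the second kind of vanishing in Theorem \ref{thm:main-2} is confined to even $t$ and to roots of unity $u$ of odd order. For instance, at the roots of $z^t+1$, an empty runner is the only reason for $\Phi_\lambda$ to vanish.

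Our argument decides whether $\Phi_\lambda(A_t(1))$ is zero without computing any of its coefficients. It therefore does not address the conjectures of \cite{Marin2} on the highest weight of a nonzero $\Phi_\lambda(A_t(1))$ and its coefficient.

A natural next case is the alphabet in which each $t$-th root of unity is repeated $k$ times. Lemma \ref{lem:line} still applies, with $W$ consisting of multiples of $(z^t-1)^k$. However, the innermost elements then have more than two terms on each runner they meet, and a substitute for Lemma \ref{lem:four-terms} is needed. It would be interesting to know whether every $K$-line that contains more than half of $W$ still comes from a reflection.

\end{document}
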